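\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1.}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\ov}{\overline}
\newcommand{\tm}{T_{max}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\allowdisplaybreaks

\begin{document}
\title{The critical diffusion exponent for radial solutions of a fully parabolic nutrient taxis system in arbitrary dimension}
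\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study radially symmetric solutions of the fully parabolic system
\[
 \left\{\begin{array}{l}
 u_t=\na\cdot\big(D(u)\na u\big)-\na\cdot(u\na v),\\[1mm]
 v_t=\Del v-uv,
 \end{array}\right.
\]
in a ball $\Om\subset\R^n$, $n\ge2$, with no flux of $u$ through $\pO$ and a prescribed positive constant value of $v$ on $\pO$.
For a class of diffusivities containing $D(\xi)=K_D(\xi+1)^{-\al}$ with $0\le\al<1$, all suitably regular radial initial data are shown to produce global bounded classical solutions, whatever their size and whatever the dimension.

\smallskip\noindent
If $\al>1$, or more generally if $\int_0^\infty D<\infty$, then finite-time blow-up occurs at each mass level above an explicit number.
Hence the threshold $\al=1$, recently found for a parabolic-elliptic simplification, also governs the full model.

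\smallskip\noindent
{\bf Key words:} chemotaxis; signal consumption; boundedness; finite-time blow-up; critical exponent\\
{\bf MSC 2020:} 35B44, 35B45, 35K59, 35Q92, 92C17
\end{abstract}

\section{Introduction}

Aerobic bacteria which swim toward the oxygen they consume are commonly described by
\begin{equation}\label{00}
 \left\{\begin{array}{l}
 u_t=\na\cdot(D(u)\na u)-\na\cdot(u\na v),\\[1mm]
 \tau v_t=\Del v-uv,
 \end{array}\right.
\end{equation}
with $\tau=1$ (\cite{tuval}). For $D\equiv1$ and homogeneous Neumann conditions, the theory in dimensions $n\ge3$ was long confined to small signals (\cite{tao}) or to weak solutions (\cite{taowin}). Very recently, Shi, Wang and Yang obtained global classical solutions of that problem for large data in any dimension, with bounds on finite time intervals (\cite{SWY}; see also \cite{SWY0}). For
\begin{equation}\label{proto}
 D(\xi)=K_D(\xi+1)^{-\al},\qquad \xi\ge0,
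\end{equation}
boundedness results are available in low dimensions when diffusion is enhanced, that is, when $\al<0$ (see \cite{win_ANS} and the discussion in \cite{win26}).

Less is known when the signal concentration is prescribed on the boundary, as proposed in \cite{tuval}. The usual energy identity then contains boundary integrals of unfavorable sign, and in three dimensions generalized solution concepts have been used (\cite{WWX}). For radial solutions with $D\equiv1$, Lankeit and Winkler proved classical solvability and boundedness when $n=2$, and constructed global weak solutions when $n\in\{3,4,5\}$ (\cite{LW}). Classical solvability for $n\ge3$ was not decided there.

On the other hand, such a permanent supply of signal can cause singularities if diffusion is weak. This was first seen in repulsive parabolic-elliptic variants of (\ref{00}) (\cite{wangwin}, \cite{ahnwin}). For the attractive system (\ref{00})--(\ref{proto}) with $\tau=0$ in a ball, Winkler showed that all radial solutions are global and bounded if $\al<1$, independently of $n$ (\cite{win26}). By an earlier result quoted there, some of them fail to be global if $\al>1$. The proof in \cite{win26} has two parts. The identity $\Del v=uv\ge0$ makes taxis dissipative in the interior, and the remaining boundary term is controlled by the mass through a one-dimensional interpolation. For $\tau=1$ the first part is lost, because $\Del v=v_t+uv$ has no sign. One must then also rule out a collapse at the origin, where the dimension does matter and where, for $\al>0$, cell diffusion is negligible on the parabolic scale of the signal.

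\medskip\noindent
{\bf The exponent $\al=1$ remains critical in the fully parabolic case. Main results.}\quad
Let $n\ge2$, $R>0$, $\Om=B_R(0)\subset\R^n$ and $M>0$. We consider
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\na\cdot\big(D(u)\na u\big)-\na\cdot(u\na v),\qquad & x\in\Om,\ t>0,\\[1mm]
 v_t=\Del v-uv, & x\in\Om,\ t>0,\\[1mm]
 (D(u)\na u-u\na v)\cdot\nu=0,\quad v=M, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Om,
 \end{array}\right.
\end{equation}
where
\begin{equation}\label{Dreg}
 D\in C^3([0,\infty))\mbox{ is positive},
\end{equation}
and where
\begin{equation}\label{init}
 u_0,v_0\in W^{1,\infty}(\Om)\mbox{ are radial},\quad u_0\ge0\mbox{ and }v_0>0\mbox{ in }\bom,\quad v_0=M\mbox{ on }\pO.
\end{equation}
Our first result covers (\ref{proto}) for all $K_D>0$ and all $\al\in[0,1)$.

\begin{theo}\label{theo1}
Let $n\ge2$, assume (\ref{Dreg}), and suppose that with some $k_D>0$ and $\al\in[0,1)$,
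\begin{equation}\label{D1}
 D(\xi)\ge k_D(\xi+1)^{-\al}\qquad\mbox{for all }\xi\ge0,
\end{equation}
and that either $D$ is constant, or
\begin{equation}\label{D2}
 D'\le0\qquad\mbox{and}\qquad D(\xi)+\xi|D'(\xi)|\to0\quad\mbox{as }\xi\to\infty.
\end{equation}
Then whenever (\ref{init}) holds, (\ref{0}) has a unique global classical solution with
\[
 u,v\in\bigcap_{q>n}C^0([0,\infty);W^{1,q}(\Om))\cap C^{2,1}(\bom\times(0,\infty)).
\]
It satisfies $u\ge0$ and $v>0$, and there is $C>0$ such that
\[
 \|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C\qquad\mbox{for all }t>0.
\]
\end{theo}

In particular, the radial problem from \cite{LW} has bounded classical solutions in every dimension. The second result applies to (\ref{proto}) whenever $\al>1$.

\begin{theo}\label{theo2}
Let $n\ge2$, assume (\ref{Dreg}) with $P_\infty:=\int_0^\infty D(\xi)d\xi<\infty$, and let
\[
 m>|\pO|\cdot\sqrt{\frac{2P_\infty}{M}}.
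\]
Then there are $\delta>0$ and $C>0$ with the following property. If (\ref{init}) holds with $v_0\equiv M$, $\io u_0=m$ and $\io(R-|x|)u_0\le\delta$, then the classical solution of (\ref{0}) exists only up to a time $\tm\le C\io(R-|x|)u_0$, and $\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty$.
\end{theo}

We do not treat the borderline value $\al=1$, the range $\al<0$, or solutions without symmetry.

The proof of Theorem \ref{theo1} starts from the key observation of \cite{win26}: away from the origin the problem is one-dimensional, and there the mass is subcritical if $\al<1$. Together with a heat semigroup estimate as in \cite{LW}, this confines singularities to the origin (Section \ref{s3}). We then use the same reduction at small scales. Where $|x|^2u$ is large, the solution is nearly one-dimensional on its natural length $u^{-1/2}$, and this makes $|\na v|^2$ small compared with $uv$ (Section \ref{s4}). For $n\ge3$ we deduce $u\le A|x|^{-2}$, for decaying $D$ by means of a barrier which depends on the accumulated mass (Section \ref{s5}). Finally, we show that the remaining critical concentrations are not supplied with mass from outside, and that without such a supply they disperse (Section \ref{s6}).

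Several tools are borrowed. The energy in Section \ref{s4} is a localized variant of that in \cite{DLM} and \cite{win12}. Deriving bounds from Liouville properties of rescaled solutions is a classical method (see \cite{PQS}). That the rescaled signal becomes constant because $v$ is a bounded subsolution of the heat equation has been used, together with local energy estimates, in \cite{SWY0} and \cite{SWY} for linear diffusion.

\section{Local existence and uniqueness}\label{s2}

Since the system is triangular, its local theory is standard.

\begin{lem}\label{loc}
Assume (\ref{Dreg}) and (\ref{init}). There are $\tm\in(0,\infty]$ and a unique classical solution of (\ref{0}) with $u,v\in\bigcap_{q>n}C^0([0,\tm);W^{1,q}(\Om))\cap C^{2,1}(\bom\times(0,\tm))$ such that
\begin{equation}\label{ext}
 \mbox{if }\tm<\infty,\quad\mbox{then}\quad\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty.
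\end{equation}
This solution is radial, and
\begin{equation}\label{mass}
 u\ge0,\qquad 0<v\le\|v_0\|_{L^\infty(\Om)},\qquad \io u(\cdot,t)=\io u_0\qquad\mbox{for all }t\in[0,\tm).
\end{equation}
\end{lem}
\proof
As in \cite[Lemma 2.1]{LW}, Theorems 14.4 and 14.6 of \cite{amann} apply to $(u,v-M)$. They give a unique maximal classical solution, which is global unless it becomes unbounded in $W^{1,q}$. Uniqueness implies symmetry, and (\ref{mass}) follows by comparison and integration. If $\tm<\infty$ and $u$ is bounded, then on $\bom\times[\frac12\tm,\tm)$ we successively obtain H\"older bounds for $\na v$ by linear theory, for $u$ by \cite{PV}, and for $\na u$ by \cite{lieb}. This contradicts maximality.
\qed

In the rest of this section and in Sections \ref{s3}--\ref{s6} we assume the hypotheses of Theorem \ref{theo1} and fix this solution. We put
\[
 K:=\max\{1,D(0),\|v_0\|_{L^\infty(\Om)}\},\qquad t_0:=\min\{1,\tfrac15\tm\},\qquad P(\xi):=\int_0^\xi D,
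\]
so that $v\le K$ and $D\le K$, and $u$ is bounded for $t\le4t_0$. The letters $c,C$ denote positive constants which are independent of time and may change from line to line. We write $r=|x|$, $Q_\rho(x,t)=B_\rho(x)\times(t-\rho^2,t]$ and $Q_\rho=Q_\rho(0,0)$, and $\Gamma$ is the heat kernel in the dimension at hand. For radial $f$ let
\[
 \ov f(r,t):=\frac n{r^n}\int_0^r\rho^{n-1}f(\rho,t)d\rho,\qquad\mbox{and set}\qquad w:=r^n\ov u,\qquad N:=r^2\ov u.
\]
With $\Del_{n+2}:=\pa_r^2+\frac{n+1}r\pa_r$ we have $r\ov f_r=n(f-\ov f)$ and $\Del_{n+2}\ov f=\frac nrf_r=\ov{\Del f}$. Hence
\begin{equation}\label{avg}
 w_t+v_rw_r=nr^{n-1}D(u)u_r,\qquad \ov v_t=\frac nrv_r-\ov{uv}=\Del_{n+2}\ov v-\ov{uv}.
\end{equation}

{\em Rescaling by $\ell$ at time $T$} means passing to $\big(\ell^2u(\ell x,T+\ell^2t),\,v(\ell x,T+\ell^2t)\big)$. This preserves the differential equations, with $D$ replaced by $D(\ell^{-2}\,\cdot)\le K$, and it preserves the quantities $r^2u$, $N$ and $rv_r$. Testing the second equation by a cut-off function shows that for the solution and all its rescalings,
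\begin{equation}\label{morrey}
 \iint_{Q_\rho(x,t)}uv\le C\rho^n\qquad\mbox{if $Q_{2\rho}(x,t)$ lies in the domain.}
\end{equation}
We freely use two facts on the heat equation. Bounded solutions on $\R^n\times(-\infty,0)$ are constant. And if $z_t-\Del z=f$ in $Q_2$ and $q>n+2$, then $z$ and $\na z$ are bounded in a H\"older space over $Q_1$ by $C\|z\|_{L^1(Q_2)}+C\|f\|_{L^q(Q_2)}$. We call the latter the {\em interior estimate}.

\section{Boundedness outside the origin}\label{s3}

The elliptic bound for $\pa_\nu v$ used in \cite{win26} has the following substitute (cf.~\cite[Section 3]{LW}).

\begin{lem}\label{l31}
Let $\delta\in(0,R)$ and $1\le p\le q\le\infty$ with $\frac1p-\frac1q<1$. If $\|u(\cdot,t)\|_{L^p((\delta/2,R))}$ is bounded on $(0,\tm)$, then $\|v_r(\cdot,t)\|_{L^q((\delta,R))}$ is bounded on $[t_0,\tm)$.
\end{lem}
\proof
The function $z:=r^{\frac{n-1}2}(v-M)$ solves $z_t=z_{rr}+f$, where $f:=-\frac{(n-1)(n-3)}{4r^2}z-r^{\frac{n-1}2}uv$ is bounded in $L^p((\frac\delta2,R))$. Let $z_1$ solve the same equation on $(\frac\delta2,R)$ with zero initial and boundary data. The Dirichlet heat semigroup maps $L^p$ into $W^{1,q}$ with norm at most $Ct^{-\frac12-\frac12(\frac1p-\frac1q)}e^{-ct}$, so $z_1$ is bounded in $W^{1,q}$. Thus $z-z_1$ is a bounded solution of the heat equation which vanishes at $r=R$. After odd reflection, the interior estimate bounds its derivative for $r\ge\delta$ and $t\ge t_0$.
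\qed

By (\ref{mass}), this applies to $p=1$ and every finite $q$. That suffices for the interpolation argument of \cite{win26}.

\begin{lem}\label{l32}
For each $\delta\in(0,R)$, both $u$ and $v_r$ are bounded in $[\delta,R]\times[t_0,\tm)$.
\end{lem}
\proof
Let $z:=u+1$, and let $\chi$ be smooth and radial with $0\le\chi\le1$, $\chi=0$ for $r\le\frac\delta2$ and $\chi=1$ for $r\ge\delta$. For $p\ge2$ and $k>2$, testing the first equation and using Young's inequality, (\ref{D1}) and $D\le K$ gives
\begin{equation}\label{31}
 \frac d{dt}\io\chi^kz^p+\frac{k_Dp^2}4\cD\le Cp^2\io\chi^kz^{p+\al}v_r^2+Ck^2\io\chi^{k-2}z^p,\qquad\cD:=\io\chi^kz^{p-2-\al}u_r^2,
\end{equation}
with $C$ independent of $p$ and $k$.

We first fix $p$ and take $\kappa:=\frac2{1-\al}$ and $k:=\kappa p+2=\kappa(p+1-\al)$. Put $S:=\|\chi^\kappa z\|_{L^\infty(\Om)}$. By H\"older's inequality, (\ref{mass}) and Lemma \ref{l31}, $\io\chi^2z^\al v_r^2$ is bounded for $t\ge t_0$. So both $y:=\io\chi^kz^p$ and the right-hand side of (\ref{31}) are at most $CS^p$. On the other hand, by the Cauchy--Schwarz inequality and (\ref{mass}),
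\[
 S^{\frac{p+1-\al}2}\le\int_{\delta/2}^R\Big|\big(\chi^{\frac k2}z^{\frac{p+1-\al}2}\big)_r\Big|dr\le C\cD^{\frac12}+CS^{\frac p2}.
\]
Since $p+1-\al>p$, Young's inequality yields $y'+y\le C$. As $\delta$ and $p$ are arbitrary, $u$ is bounded in each $L^p((\delta,R))$ with $p<\infty$. Lemma \ref{l31} now bounds $v_r$ outside any neighborhood of the origin.

For a Moser iteration we next take $k=p\ge4$, $y_p:=\io(\chi z)^p$ and $g:=\chi^{\frac p2}z^{\frac{p-\al}2}$. Then $\chi^{p-2}z^{p+1}\le(1+g^2)z^4$. With norms taken over $(\frac\delta2,R)$, we infer from (\ref{31}), the $L^8$ bound for $z$ and the one-dimensional Gagliardo--Nirenberg inequality that
\[
 y_p'+y_p+c\|g_r\|_{L^2}^2\le Cp^2\big(1+\|g\|_{L^4}^2\big)\le Cp^2\big(1+\|g_r\|_{L^2}\|g\|_{L^1}\big),
\]
with constants independent of $p$. Since $\|g\|_{L^1}\le Cy_{p/2}$, the numbers $Y_p:=1+\sup_{t\ge t_0}y_p$ satisfy $Y_p\le\max\{C^p,Cp^4Y_{p/2}^2\}$. Hence $Y_p^{1/p}$ is bounded along $p=2^j$, and so $\chi z$ is bounded.
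\qed

\section{A localized energy inequality and first gradient estimates}\label{s4}

The constants in the next inequality do not depend on any lower bound for $D$, so that it survives rescaling. For $\lam>0$ let
\[
 H_\lam(\xi):=\int_0^\xi\ln\Big(1+\frac s\lam\Big)ds\le\xi\ln\Big(1+\frac\xi\lam\Big),\qquad\xi\ge0.
\]

\begin{lem}\label{l41}
There are $\beta,c,C>0$, depending only on $n$ and $K$, with the following property. Let $(u,v)$ be the solution or one of its rescalings, let $\lam>0$, and let $\zeta=\phi^4$ with a smooth $\phi=\phi(x,t)$ having compact spatial support in the domain. Put
\[
 e_\lam:=H_\lam(u)+\frac{|\na v|^2}{2v}+\beta uv,\qquad\Theta:=|\zeta_t|+|\Del\zeta|+\frac{|\na\zeta|^2}\zeta.
\]
Then
\begin{align}
 &\frac d{dt}\int\zeta e_\lam+c\int\zeta\Big\{\frac{D(u)|\na u|^2}{u+\lam}+\frac{|\na v|^4}{v^3}+u^2v\Big\}\nonumber\\
 &\qquad\le C\int\Theta\Big\{e_\lam+uv\ln^2\Big(2+\frac u\lam\Big)\Big\}+C\lam\int\zeta\big(uv+|\na v|^2\big).\label{en}
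\end{align}
\end{lem}
\proof
We may assume $\zeta_t=0$, and we note that $\na v\in C^{2,1}$ in the interior by Schauder theory. Let $b:=\lam\ln(1+\frac u\lam)\le\sqrt{\lam u}$ and $\widetilde P:=\int_0^uDH_\lam'\le KH_\lam(u)$. Since $uH_\lam'(u)-H_\lam(u)=u-b$,
\[
 \frac d{dt}\int\zeta H_\lam(u)+\int\zeta\frac{D(u)|\na u|^2}{u+\lam}=\int\widetilde P\Del\zeta+\int H_\lam(u)\na v\cdot\na\zeta-\int\zeta(u-b)\Del v.
\]
With $h:=\ln v$ we have $(\pa_t-\Del)\frac{|\na v|^2}{2v}=-v|\na^2h|^2-\frac u{2v}|\na v|^2-\na u\cdot\na v$, and thus
\[
 \frac d{dt}\int\zeta\frac{|\na v|^2}{2v}+\int\zeta v|\na^2h|^2+\int\zeta\frac u{2v}|\na v|^2=\int\frac{|\na v|^2}{2v}\Del\zeta+\int u\na v\cdot\na\zeta+\int\zeta u\Del v.
\]
As in \cite{win12}, the identities $\int\zeta v|\na h|^4=-\int v\na\cdot(\zeta|\na h|^2\na h)$ and $\Del v=v(\Del h+|\na h|^2)$ together with Young's inequality give
\[
 \int\zeta\Big\{\frac{|\na v|^4}{v^3}+\frac{|\Del v|^2}v\Big\}\le C\int\zeta v|\na^2h|^2+C\int\Theta\frac{|\na v|^2}v.
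\]
We add the two evolution identities, in which the terms $\int\zeta u\Del v$ cancel, and use that for any $\eps>0$,
\[
 b|\Del v|\le\eps\frac{|\Del v|^2}v+C_\eps\lam uv,\qquad
 (H_\lam(u)+u)|\na v||\na\zeta|\le\eps\zeta\frac uv|\na v|^2+C_\eps\Theta uv\ln^2\Big(2+\frac u\lam\Big).
\]
This gives (\ref{en}) with $\beta=0$ and with $u^2v$ replaced by $\frac{|\Del v|^2}v+\frac uv|\na v|^2$. Finally,
\begin{align*}
 \frac d{dt}\int\zeta uv+\int\zeta u^2v&=\int\zeta\big\{u\Del v+u|\na v|^2-D(u)\na u\cdot\na v\big\}\\
 &\quad+\int P(u)v\Del\zeta+\int(P(u)+uv)\na v\cdot\na\zeta.
\end{align*}
Here $P(u)\le Ku$, $u\Del v\le\frac12u^2v+\frac{|\Del v|^2}{2v}$ and $D(u)|\na u||\na v|\le\frac{D(u)|\na u|^2}{u+\lam}+K(u+\lam)|\na v|^2$. Adding a small multiple $\beta$ of this identity therefore proves (\ref{en}).
\qed

As no positive lower bound for $v$ is known, we need gradient estimates which improve where $v$ is small.

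\begin{lem}\label{l42}
If $v_t=\Del v-uv$ with $0\le u\le1$ and $0<v\le K$ in $Q_2(x,t)$, then $|\na v(x,t)|\le Cv^{\frac78}(x,t)$ with $C=C(n,K)$.
\end{lem}
\proof
Let $z$ solve the heat equation in $Q_1(x,t)$ with the same parabolic boundary values as $v$. By comparison, $e^{-1}z\le v\le z\le K$. For positive solutions $z\le K$ of the heat equation, \cite[Theorem 1.1]{SZ} and \cite[Theorem 1.2]{LY} state that
\[
 |\na\ln z|\le C\Big(1+\ln\frac Kz\Big)\qquad\mbox{and}\qquad\pa_t\ln z\ge-C\qquad\mbox{in }Q_{1/2}(x,t).
\]
By the first inequality, there is $\rho=\rho(n)\in(0,\frac12)$ such that on $B_\rho(x)\times\{t\}$ the function $1+\ln\frac Kz$ is at least $\frac78$ of its value at the center. The second inequality then gives $v\le Cv^{7/8}(x,t)$ in $Q_\rho(x,t)$, and the interior estimate applies.
\qed

At distances from the origin which are large compared with $u^{-1/2}$, the one-dimensional geometry yields a small constant.

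\begin{lem}\label{l43}
For each $\eps>0$ there is $\Lambda>0$ with the following property. If $r\in(0,\frac R2]$, $t\in[t_0,\tm)$ and $U\ge\Lambda r^{-2}$ are such that $u\le U$ in $(\frac r2,2r)\times(0,t]$, then
\[
 |v_r(r,t)|\le\eps\sqrt U\,v^{\frac34}(r,t).
\]
\end{lem}
\proof
Otherwise the conclusion fails along some $(r_j,t_j,U_j)$ with $r_j^2U_j\to\infty$. Rescale by $U_j^{-1/2}$ at time $t_j$ and use the variable $y:=r-r_j\sqrt{U_j}$. The resulting solutions $(u_j,v_j)$ satisfy $u_j\le1$ on sets exhausting $\R\times(-\infty,0]$. Along a subsequence, $u_j\to u_\infty$ locally in the weak-$\star$ sense, while $v_j\to v_\infty$ and $\pa_yv_j\to\pa_yv_\infty$ locally uniformly, and $\pa_tv_\infty=\pa_y^2v_\infty-u_\infty v_\infty$. Lemma \ref{l42} shows that $\vt:=v_\infty(0,0)>0$, whence also $\pa_yv_\infty(0,0)\ne0$. Duhamel's formula for $v_\infty$ and for $v_\infty+\frac12v_\infty^2$ gives
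\begin{equation}\label{41}
 \int_\R\Gamma(y,-s)v_\infty(y,s)dy\ge\vt\ \mbox{ for }s<0,\qquad
 \int_{-\infty}^0\int_\R\Gamma(y,-s)\big(u_\infty v_\infty+|\pa_yv_\infty|^2\big)dyds<\infty.
\end{equation}
With $e_{\lam,j}$ denoting the energy density of $(u_j,v_j)$, let
\[
 F(L):=\limsup_{j\to\infty}\ \sup_{-L^2\le t\le0}\ \int_{-L}^Le_{L^{-2},j}(y,t)dy,\qquad L\ge1.
\]
Since $H_\lam$ decreases with $\lam$, the function $F$ is nondecreasing. By $\pa_yv_\infty(0,0)\neq0$ and Lemma \ref{l42},
\begin{equation}\label{42}
 0<F(1)\le F(L)\le CL\ln(2L).
\end{equation}

Fix $\delta\in(0,\frac12)$, and choose $a\ge2$ such that $K\int_{|y|>a}\Gamma(y,2)dy\le\frac\vt2$. By (\ref{41}), $\max_{|y|\le aL}v_\infty(y,s)\ge\frac\vt2$ for all $s\in[-2L^2,0)$. On $(-aL,aL)\times(-2L^2,-\delta L^2)$ we have $\Gamma(y,-s)\ge c(a,\delta)L^{-1}$, so by (\ref{41}) the integral of $u_\infty v_\infty+|\pa_yv_\infty|^2$ over this set is $o(L)$ as $L\to\infty$. Hence, if $L$ is large and $j\ge j_0(L)$, then for each $t\in[-L^2,0]$ there is $s\in(t-2\delta L^2,t-\delta L^2)$ with
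\[
 \int_{-aL}^{aL}\big(u_jv_j+|\pa_yv_j|^2\big)(y,s)dy\le\frac{\vt^2}{128aL}.
\]
At this time the oscillation of $v_j$ on $(-aL,aL)$ is at most $\frac\vt8$. Thus $v_j\ge\frac\vt4$ there, and therefore $\int_{-2L}^{2L}e_{L^{-2},j}(y,s)dy\le CL^{-1}\ln(2L)$.

We integrate (\ref{en}) from $s$ to $t$ with $\lam=L^{-2}$ and a cut-off $\zeta=\zeta(y)$ which equals $1$ on $(-L,L)$, is supported in $(-2L,2L)$ and satisfies $\Theta\le CL^{-2}$. After normalization, the radial volume element tends to $dy$ as $j\to\infty$. As in (\ref{morrey}), $\int_{-2L^2}^0\int_{-2L}^{2L}u_jv_j\le CL$. For all large $L$ we obtain
\[
 F(L)\le C_1\delta F(2L)+CL^{-1}\ln^2(2L),
\]
where $C_1$ does not depend on $\delta$. If $\delta$ was chosen such that $C_1\delta\le\frac18$, then since $F(L)\ge F(1)>0$, we get $F(2L)\ge4F(L)$ for all large $L$. This contradicts (\ref{42}).
\qed

\section{A scale-invariant pointwise bound}\label{s5}

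The next two lemmata turn smallness of $\na v$ into information on $u$. The first treats constant diffusivities.

\begin{lem}\label{l51}
Let $D$ be constant. Suppose that a rescaled solution satisfies $u\le U$ and $|\na v|\le\eps\sqrt Uv^{3/4}$ in $Q_2(x,t)$, where $U\ge1$. Then with $Q:=Q_1(x,t)$ and $C=C(n,K,D)$,
\[
 \iint_Qu|\na v|\le C\eps U\qquad\mbox{and}\qquad u(x,t)\le C\iint_Qu+C\eps U.
\]
\end{lem}
\proof
We have $u|\na v|\le\eps U^{3/4}(uv)^{3/4}$. For $(x',t')\in Q$ and $\rho\le2$, H\"older's inequality and (\ref{morrey}) thus give
\[
 \iint_{Q\cap Q_\rho(x',t')}u|\na v|\le C\eps U^{\frac34}\rho^{n+2}\min\{U,\rho^{-2}\}^{\frac34}.
\]
This contains the first claim. Let $f$ be the heat potential solving $f_t-D\Del f=-\na\cdot({\bf 1}_Qu\na v)$. Since $|\na\Gamma(y,s)|\le C(|y|+\sqrt s)^{-n-1}$, summation over dyadic $\rho\le2$ yields
\[
 |f|\le C\eps U^{\frac34}\sum_\rho\rho\min\{U,\rho^{-2}\}^{\frac34}\le C\eps U\qquad\mbox{in }Q.
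\]
The interior estimate for $u-f$ proves the second claim.
\qed

For decaying $D$ we instead eliminate $\Del v$ from the first equation. The combination of $u$ and $v$ used for this is reminiscent of the effective viscous flux in compressible flow. Let
\[
 \cL:=\pa_t+\na v\cdot\na-D(u)\Del.
\]

\begin{lem}\label{l52}
Assume (\ref{D2}). Fix $\xi_0>0$ with $D(\xi_0)\le\frac12$, and a strictly increasing $\Psi\in C^2([0,\infty))$ with $\Psi'(\xi)=\frac{1-D(\xi)}\xi$ for $\xi\ge\xi_0$. Then wherever $u>\xi_0$,
\begin{equation}\label{51}
 \cL\big(\Psi(u)+v\big)\le\frac{D(u)}{1-D(u)}|\na\Psi(u)|^2+|\na v|^2-uv.
\end{equation}
\end{lem}
\proof
Write $D=D(u)$. From $\cL u=D'|\na u|^2-u\Del v$ we get
\[
 \cL\Psi(u)=\big(uD'+D(1-D)\big)\frac{|\na u|^2}{u^2}-(1-D)\Del v,
\]
while $\cL v=(1-D)\Del v+|\na v|^2-uv$. We add these and use $D'\le0$.
\qed

A barrier depending on $r$ produces terms which are linear in $v_r$, and Lemma \ref{l43} does not control these where $v$ is very small. We shall handle them by the following one-sided bound, obtained by doubling the variables as in \cite{IL}. It is essential that the exponent of $A$ is less than $1$.

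\begin{lem}\label{l53}
There is $A_0\ge1$ such that if $A\ge A_0$, $T\in[t_0,\tm)$ and $r^2u\le A$ in $(0,R]\times[t_0,T]$, then $rv_r\le6A^{\frac23}v$ in this set.
\end{lem}
\proof
In the variable $y=\ln r$, the function $h=\ln v$ solves $h_t=r^{-2}(h_{yy}+(n-2)h_y+h_y^2)-u$. Define $\omega$ by $\omega(0)=0$ and $\omega'(d)=3A^{2/3}(1+\exp(-A^{1/3}d))$. It suffices to show that
\[
 h(r_1,t)-h(r_2,t)-\omega(d)\le0\qquad\mbox{for }0<r_2\le r_1\le R,\ t\in[t_0,T],\quad\mbox{where }d:=\ln\frac{r_1}{r_2}.
\]
If this fails, then since $h$ is uniformly continuous and $\omega(d)\to\infty$ as $d\to\infty$, a positive maximum is attained at a point with $0<r_2<r_1$. For large $A_0$ we have $|h_y|<3A^{2/3}$ at $t=t_0$ and, by Lemma \ref{l32}, at $r=R$. Hence $t>t_0$ and $r_1<R$. At the maximum, $h_y=\omega'$ at both radii, $h_{yy}(r_1)\le\omega''<0$ and $h_{yy}(r_2)\ge-\omega''$. Therefore
\[
 0\le r_2^2\big(h_t(r_1,t)-h_t(r_2,t)\big)\le\omega''-(1-e^{-2d})\omega'^2+A.
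\]
If $d\le A^{-1/3}$, then $\omega''\le-\frac3eA<-A$. Otherwise $(1-e^{-2d})\omega'^2\ge\frac12A^{-1/3}\cdot9A^{4/3}>A$. Both cases are impossible.
\qed

We can now exclude all concentration stronger than that compatible with the scaling.

\begin{lem}\label{l54}
If $n\ge3$, then there is $A\ge A_0$ such that $u\le Ar^{-2}$ in $(0,R]\times[0,\tm)$.
\end{lem}
\proof
\underline{Case 1: $D$ is constant.}\quad
If the claim is false, there are $(r_j,t_j)$ with
\[
 A_j:=r_j^2u(r_j,t_j)=\max_{[0,R]\times[0,t_j]}r^2u\to\infty.
\]
Then $t_j\ge4t_0$ for large $j$, and $r_j\to0$ by Lemma \ref{l32}. Rescale by $r_j$ at time $t_j$, so that $u_j\le A_jr^{-2}$ and $u_j(1,0)=A_j$. Lemma \ref{l43} gives $|\na v_j|\le o(1)\sqrt{A_j}v_j^{3/4}$ locally uniformly in $\{r>0,\,t\le0\}$. By Lemma \ref{l51}, $A_j^{-1}u_j\na v_j\to0$ in $L^1_{loc}$ of this set.

By (\ref{avg}), $\ov u_t=D\Del_{n+2}\ov u-\frac nruv_r$. Hence any weak limit $g$ of $A_j^{-1}\ov u_j$ solves $g_t=D\Del g$ in $(\R^{n+2}\setminus\{0\})\times(-\infty,0)$, and $0\le g\le\frac n{n-2}r^{-2}$. Cutting off a test function at radius $\rho$ causes an error $O(\rho^{n-2})$, so the equation also holds across the origin. The interior estimate on large cylinders now gives $g\equiv0$. Consequently $\int_{-1}^0\int_{B_2}u_j=o(A_j)$, and Lemma \ref{l51} yields the contradiction $u_j(1,0)=o(A_j)$.

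\smallskip\noindent
\underline{Case 2: (\ref{D2}) holds.}\quad
Let $A$ be large. Constants below are independent of $A$, and $o(1)$ refers to $A\to\infty$. Put
\[
 \sig:=\frac NA,\qquad\eta:=\frac{r^2u}A,\qquad X:=r\sig_r=n\eta-(n-2)\sig,\qquad G:=1-2\sig^2,\qquad B:=\frac{AG}{r^2}.
\]
With $k:=12A^{2/3}$ and a constant $\kappa>0$ to be chosen, define for $r\le\frac R2$
\[
 \gamma(r,t):=\int_1^2(2-\theta)^kv(r\theta,t)d\theta,\qquad V:=v-\kappa\gamma,\qquad Z:=\Psi(u)-\Psi(B)+V.
\]
We claim that for all $t\in[t_0,\tm)$,
\begin{equation}\label{52}
 u\le B\ \mbox{ in }(0,R]\qquad\mbox{and}\qquad Z\le0\ \mbox{ in }(0,\tfrac R2].
\end{equation}
This will prove the lemma, because $G\le1$.

\step{1} We first draw consequences from the assumption that (\ref{52}) holds on $[t_0,T]$.

Then $r\sig_r\le n(1-2\sig^2)-(n-2)\sig$ and $\sig(0,t)=0$. So $\sig$ does not exceed the positive zero $\sig_\star$ of the right-hand side, and
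\begin{equation}\label{53}
 G\ge c_1:=\tfrac{n-2}n\sig_\star>0.
\end{equation}
Lemma \ref{l53} gives $rv_r\le\frac k2v$, and hence $v(r\theta,t)\le e^{k(\theta-1)/2}v(r,t)$. For $\psi(\theta):=(2-\theta)^k$ this implies
\[
 \int_1^2|\psi^{(i)}(\theta)|v(r\theta,t)d\theta\le Ck^{i-1}v(r,t),\qquad i=0,1,2.
\]
When applied to $v(r\theta,t)$, the operator $r\pa_r$ acts as $\theta\pa_\theta$, and $r^2\pa_t$ acts as $\pa_\theta^2+\frac{n-1}\theta\pa_\theta-r^2u(r\theta,t)$. Integrating by parts in $\theta$ and using $A\le k^2$, we find
\begin{equation}\label{54}
 0\le\gamma\le\frac Ckv,\qquad|r\gamma_r|\le Cv,\qquad|r^2\gamma_t+rv_r|+|r^2\Del\gamma+rv_r|\le Ckv.
\end{equation}
In particular, $0<V\le v$ for large $A$. Since $rv_r\le-r|v_r|+kv$, (\ref{54}) also shows that wherever $D(u)\le\frac12$,
\begin{equation}\label{55}
 -r^2\cL\gamma\le(1-D(u))rv_r+Ckv+Cvr|v_r|\le-\tfrac12r|v_r|+C(kv+r^2v_r^2).
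\end{equation}

\step{2} We next show that (\ref{52}) never breaks down.

For large $A$, both inequalities are strict at $t=t_0$. They are strict for $r\ge\frac R4$ by Lemma \ref{l32} and (\ref{mass}), and they are strict near $r=0$ on compact time intervals. Moreover, $Z\le0$ and $V>0$ imply $u<B$. So if (\ref{52}) fails at some time, then it holds on some $[t_0,T]$ with $T>t_0$, and $Z(r,T)=0$ for some $r\in(0,\frac R4)$. At this point $Z_r=0$ and $\cL Z\ge0$. Since $\Psi(B)-\Psi(u)=V\in(0,v]$ and $B\ge c_1AR^{-2}$, we have
\begin{equation}\label{56}
 e^{-2v}B\le u\le B,\qquad|\eta-G|\le2v,\qquad D(u)+D(B)+B|D'(B)|=o(1).
\end{equation}
Write $D=D(u)$ and $g(\sig):=\ln(1-2\sig^2)$. By (\ref{53}), the quantities $g'$, $g''$ and $X$ are bounded. From (\ref{avg}) and $\Del N=nru_r+2nu$ we get $\cL N=-2nDu-(n-2)\frac Nrv_r$. Hence $r(\ln B)_r=g'X-2$ and
\begin{align*}
 r^2\cL\ln B&=D\big\{2(n-2)-2ng'\eta-g''X^2\big\}-\big(2+(n-2)\sig g'\big)rv_r,\\
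 \cL\Psi(B)&=(1-D(B))\cL\ln B+D\,BD'(B)|\na\ln B|^2.
\end{align*}
Also, $Z_r=0$ means that $r\Psi(u)_r=(1-D(B))(g'X-2)-rV_r$. Inserting all this into (\ref{51}), we obtain
\begin{equation}\label{57}
 0\le r^2\cL Z\le D\big\{J+o(1)+Cr|V_r|+Cr^2V_r^2\big\}+c_2r|v_r|+r^2v_r^2-r^2uv-\kappa r^2\cL\gamma,
\end{equation}
where $c_2$ depends only on $n$, and where
\[
 J=J(\sig,\eta):=(g'X-2)^2+g''X^2+2ng'\eta-2(n-2).
\]
For $\eta=G$, a direct computation gives
\[
 G\,J(\sig,G)=2(4-n)G-4\big(nG-(n-1)\sig\big)^2-4(2n-5)\sig^2.
\]
This is negative on $[0,\sig_\star]$ if $n\ge4$. If $n=3$, it equals $-(1-3G+4G^2)-2(4G-3\sig)^2$ and is again negative. By compactness and (\ref{56}), it follows that $J+o(1)\le Cv$ for large $A$.

We now take $\kappa:=2(c_2+1)$. Using $r|V_r|\le r|v_r|+Cv$, $D=o(1)$ and (\ref{55}) in (\ref{57}), we arrive at
\[
 r^2uv\le C(kv+r^2v_r^2).
\]
Lemma \ref{l43} with $U=4Ar^{-2}$ shows that the right-hand side is $o(1)Av$. But $r^2uv\ge c_1e^{-2K}Av>0$ by (\ref{53}) and (\ref{56}), a contradiction.
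\qed

\section{Proof of Theorem \ref{theo1}}\label{s6}

The main remaining task is to show that $N$ is not only bounded near the origin, but small wherever some signal is left.

\begin{lem}\label{l61}
Let $\vt>0$, and let $r_j\searrow0$ and $t_j\in[2t_0,\tm)$ be such that $v(r_j,t_j)\ge\vt$. Then $N(r_j,t_j)\to0$.
\end{lem}
\proof
Let first $n=2$. Apply (\ref{en}) with $\lam=1$ and a fixed $\zeta$ equal to $1$ in $B_{R/2}$. Write $E:=\int\zeta e_1$, and let $\cD$ denote the dissipation integral in (\ref{en}). For $t\ge t_0$ the terms containing $\Theta$ are bounded by Lemmata \ref{l32} and \ref{l42}, and $\int\zeta\frac{|\na v|^2}v\le C\cD^{1/2}$. Hence $E'+c\cD\le C$. By (\ref{D1}) and (\ref{mass}), the squared norm of $(u+1)^{(1-\al)/2}$ in $W^{1,2}(B_{R/2})$ is at most $C(1+\cD)$. The planar Sobolev inequality therefore gives $E\le C(1+\cD)^{2/(1-\al)}$. Thus $E$ is bounded, $u$ is uniformly integrable, and $N=w\to0$ uniformly as $r\to0$.

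Now let $n\ge3$, take $A$ from Lemma \ref{l54}, and suppose that $N(r_j,t_j)\ge\eps$ along a subsequence. We are free to decrease $\eps$. We shall first fix a small $\eta\in(0,\frac\vt2)$ and then a small $\eps\in(0,1)$. The constants in Steps 1--4 do not depend on these two numbers. Throughout, $j$ is large and we pass to subsequences without mention.

\step{1} We find a scale at which the signal is almost constant.

Let $|x_j|=r_j$, and let $\chi\in C_0^\infty(\Om)$ satisfy $0\le\chi\le1$ and $\chi=1$ in $B_{R/2}$. By Lemma \ref{l32}, the function $m_j(s):=\int\Gamma(x_j-y,s)(\chi v)(y,t_j-s)dy$ satisfies
\[
 m_j'(s)=\int\Gamma(x_j-y,s)(\chi uv)(y,t_j-s)dy+O(1),\qquad0<s<t_0.
\]
Hence $m_j(s)\ge\vt-Cs$, and the integral on the right is bounded in $L^1((0,t_0))$. For some $k_j\to\infty$, the interval $(r_j,\sqrt{r_j})$ contains $k_j$ disjoint intervals of the form $(\ell^2/k_j,k_j\ell^2)$. One of them, with $\ell=\ell_j$, contributes at most $C/k_j$ to this $L^1$ norm. Note that $\ell_j\to0$ and $r_j/\ell_j\to0$.

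Rescale by $\ell_j$ at time $t_j$. Then $u_jv_j\to0$ in $L^1_{loc}(\R^n\times(-\infty,0))$, so $v_j$ tends to a bounded ancient solution of the heat equation. This is a constant $v_\star=\lim m_j(\ell_j^2)\ge\vt$. As $u_j\le Ar^{-2}$, the interior estimate shows that
\begin{equation}\label{61}
 v_j\to v_\star,\qquad\na v_j\to0,\qquad w_j\to0\qquad\mbox{locally uniformly in }\{r>0,\,t\le0\}.
\end{equation}
For the last statement we used that $u_j\to0$ in $L^1_{loc}(\R^n\times(-\infty,0])$, and that $\frac d{dt}\int\psi u_j$ is bounded whenever $\psi\in C_0^\infty(\R^n)$ is constant near the origin.

\step{2} We select the outermost point at which this smallness is lost.

We drop the index $j$, and call $(r,t)$ {\em quiet} if $N<\eps$ and $|v-v_\star|+r|v_r|<\eta$ there. The point $(r_j/\ell_j,0)$ is not quiet. Among the non-quiet points with $r\le1$ and $-r\le t\le0$, choose one with the largest radius $\rho$. By (\ref{61}), $\rho\to0$ as $j\to\infty$. Shift time so that this point becomes $(\rho,0)$, which preserves (\ref{61}). With $a(t):=\rho-t$, all points of the triangle
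\[
 \mathcal T:=\{(r,t)\ |\ t\le0,\ a(t)\le r\le1\}
\]
with $r>a(t)$ are quiet, and $N\le\eps$ throughout $\mathcal T$.

\step{3} We show that little mass lies outside the radius $a(t)$, in that
\begin{equation}\label{62}
 w<W:=2\eps a^{n-2}(t)+b\quad\mbox{in }\mathcal T,\qquad\mbox{where }b:=\big(re^{-\ov v/n}\big)^{n-\frac32}.
\end{equation}
Observe that $e^{-K}r^{n-3/2}\le b\le r^{n-3/2}$.

Suppose that $w\le W$ in $\mathcal T$ up to some time $t\in[\rho-1,0]$. Since $w$ increases with $r$, this and (\ref{61}) give $w(r,t-s)\le2\eps(a(t)+s)^{n-2}+r^{n-3/2}$ for all $r\le2$ and $s\in[0,1]$. So
\[
 \ov{uv}(r,t-s)\le C\big(\eps a^{n-2}(t)+s^{n-2}\big)r^{-n}+Cr^{-\frac32}.
\]
By (\ref{avg}), $\ov v$ solves a heat equation in $\R^{n+2}$ with source $-\ov{uv}$. In that space,
\[
 |\na\Gamma(\cdot,s)|*|\cdot|^{-p}\le Cs^{-\frac12}(r^2+s)^{-\frac p2}\qquad\mbox{for }0\le p<n+2.
\]
We split off the heat potential of the source on $Q_2(0,t)$ and apply the interior estimate to the remainder. Since $s^{n-2}(r^2+s)^{-n/2}\le C(r^2+s)^{-3/4}$ for $r,s\le1$, this gives
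\[
 |\ov v_r(r,t)|\le C+C\int_0^1s^{-\frac12}\Big\{\eps a^{n-2}(t)(r^2+s)^{-\frac n2}+(r^2+s)^{-\frac34}\Big\}ds,
\]
and therefore
\begin{equation}\label{63}
 n|v-\ov v|=r|\ov v_r|\le C\Big\{\eps\Big(\frac{a(t)}r\Big)^{n-2}+r^{\frac12}\Big\}\le C_1r^{2-n}W\qquad\mbox{for }0<r\le1\mbox{ at time }t.
\end{equation}

On the edges $r=a(t)$ and $r=1$ we have $w<W$. So if (\ref{62}) fails, there is a first time $t$ at which $w=W$ for some $r\in(a(t),1)$. This point is quiet, so (\ref{63}) gives $n|v-\ov v|=r|\ov v_r|\le C_1\eps$ there. Consequently the function
\[
 r^{1-n}b_r=\big(n-\tfrac32\big)r^{-\frac32}e^{-(1-\frac3{2n})\ov v}(1-v+\ov v)
\]
has a negative $r$-derivative at this point if $\eta$ and $\eps$ are small. As $nu=r^{1-n}w_r$, $w_r=b_r$ and $w_{rr}\le b_{rr}$, it follows that $u_r\le0$. Both identities in (\ref{avg}) now yield
\[
 0\ge w_t+v_rw_r\ge W_t+v_rW_r=-2(n-2)\eps a^{n-3}(t)+\Big(1-\frac3{2n}\Big)b\,\big(\ov{uv}-v_r\ov v_r\big).
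\]
Since $v\ge\frac\vt2$ between $a(t)$ and $r$, we have $r^n\ov{uv}\ge\frac\vt2(w-\eps a^{n-2}(t))\ge\frac\vt4W$. By (\ref{63}), $r^n|v_r\ov v_r|\le C_1\eta W\le\frac\vt8W$ for small $\eta$. Using $W\ge b$ and $a(t)\le r$, we conclude that $0\ge(c-2(n-2)\eps)r^{n-3}$. This is false for small $\eps$. Hence (\ref{62}) holds, and so does (\ref{63}) for all $t\in[\rho-1,0]$.

\step{4} We show that the selected point carries mass.

For $t\in[-\rho^2,0]$ we have $a(t)\le2\rho$. We integrate the bound (\ref{63}) for $\ov v_r$ up to the radius $\eps^2$, where $\ov v\to v_\star$ by (\ref{61}). This gives $|v-v_\star|\le C\eps$ in $[\frac\rho2,2\rho]\times[-\rho^2,0]$.

Now rescale once more, by $\rho$ at time $0$. On any given compact subset of $\{r\ge0,\,t\le0\}$, Step 2 and (\ref{62}) imply that for large $j$,
\begin{equation}\label{64}
 w\le3\eps,\qquad\mbox{and}\qquad v\ge\tfrac\vt2\ \mbox{ where }r\ge2.
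\end{equation}
As $u\le Ar^{-2}$, the $L^{n+3}$ norm of $uv$ over $\{\frac12<r<2,\,-1<t<0\}$ is at most $C\eps^{1/(n+3)}$. The interior estimate for $v-v_\star$ thus gives $|v-v_\star|+|v_r|<\eta$ at $(1,0)$ if $\eps$ is small. Since this point is not quiet,
\begin{equation}\label{65}
 \ov u(1,0)\ge\eps.
\end{equation}

\step{5} We show that (\ref{64}) and (\ref{65}) are incompatible with the energy inequality.

Let $L\ge2$ and $\delta\in(0,1)$. Constants are now independent of $L$, and depend on $\delta$ only where indicated. As $j\to\infty$, $v$ converges locally uniformly in $\{r>0,\,t\le0\}$ to a bounded solution of $\pa_tv_\infty=\Del v_\infty-f$ in $\R^n\times(-\infty,0)$. Here $f\ge0$ and $\int_{\R^n}f(\cdot,t)\le C$ by (\ref{64}). On any ball of radius $2L$, the potential $g:=\int_0^\infty\Gamma(\cdot,s)*f(\cdot,t-s)ds$ has integral at most
\[
 C\int_0^\infty\min\{1,L^ns^{-\frac n2}\}ds\le CL^2.
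\]
So $v_\infty+g$ is an ancient solution of the heat equation which is bounded by the interior estimate. It equals a constant $v_1\ge\frac\vt2$. For large $j$ we therefore have $\int_{B_{2L}}|v-v_1|\le CL^2$ on $[-L^2,0]$.

The function $F:=v\ln\frac v{v_1}-v+v_1$ satisfies $0\le F\le C|v-v_1|$ and $F_t-\Del F\le-\frac{|\na v|^2}v+Cu$. Testing by a cut-off function and using (\ref{64}), we obtain
\begin{equation}\label{66}
 \iint_{Q_L}\Big(u+\frac{|\na v|^2}v\Big)\le CL^2.
\end{equation}
We apply (\ref{en}) with $\lam=L^{-2}$ and a cut-off $\zeta=\phi^4$ which vanishes near the parabolic boundary of $Q_L$, equals $1$ on $B_1\times\{0\}$, and satisfies $\Theta+\lam\zeta\le C\lam\sqrt\zeta$. By (\ref{64}) and Lemma \ref{l53}, $v\ge c(\delta)$ for $r\ge\delta$, so that $H_\lam(u)\le C(\delta)uv\ln^2(2+\frac u\lam)$ there. Since $\ln^2(2+\xi)\le C(1+\sqrt\xi)$, Young's inequality gives
\[
 C(\delta)\lam\sqrt\zeta\,uv\ln^2\Big(2+\frac u\lam\Big)\le c\,\zeta u^2v+C'(\delta)\lam uv,
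\]
with $c$ as in (\ref{en}). In $B_\delta$, the bound $u\le Ar^{-2}$ yields $\int_{B_\delta}H_\lam(u)\le C\delta^{n-2}\ln L+C$. Integrating (\ref{en}) over $(-L^2,0)$ and using (\ref{66}), we thus find that
\[
 \int_{B_1}H_\lam(u(\cdot,0))\le C_2\delta^{n-2}\ln L+C(\delta).
\]
By Jensen's inequality and (\ref{65}), the left-hand side is at least $|B_1|\eps(\ln(\eps L^2)-1)$. Choosing $\delta$ such that $C_2\delta^{n-2}\le|B_1|\eps$, and then $L$ large, we reach a contradiction.
\qed

Consequently, the gradient estimate from Lemma \ref{l43} extends up to the origin.

\begin{lem}\label{l62}
For each $\eps>0$ there is $U_0>0$ such that if $U\ge U_0$, $t\in[3t_0,\tm)$ and $u\le U$ in $\Om\times(0,t]$, then $|\na v(\cdot,t)|\le\eps\sqrt Uv^{\frac34}(\cdot,t)$ in $B_{R/2}$.
\end{lem}
\proof
Suppose that this fails at points $(x_j,t_j)$ with $U_j\to\infty$. By Lemma \ref{l43}, we may assume that $\sqrt{U_j}x_j$ converges to some $x_\infty$. Rescale by $U_j^{-1/2}$ at time $t_j$, and pass to a limit $(u_\infty,v_\infty)$ on $\R^n\times(-\infty,0]$ as in the proof of that lemma. Again Lemma \ref{l42} implies that $\na v_\infty(x_\infty,0)\ne0$. At each point with $r>0$ and $v_\infty>0$, Lemma \ref{l61} gives $w_j\to0$. Hence $u_\infty v_\infty=0$ almost everywhere. So $v_\infty$ is a bounded ancient solution of the heat equation and thus constant, a contradiction.
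\qed

A second use of Lemmata \ref{l51} and \ref{l52} now completes the argument.

\medskip\noindent
{\sc Proof} of Theorem \ref{theo1}.\quad
It suffices to show that $u$ is bounded in $\Om\times(0,\tm)$. Indeed, then $\tm=\infty$ by (\ref{ext}), and the bound for $\na v$ follows from the smoothing properties of the Dirichlet heat semigroup. Suppose that $u$ is unbounded.

If $D$ is constant, choose $(x_j,t_j)$ with $U_j:=u(x_j,t_j)=\max_{\bom\times[0,t_j]}u\to\infty$. Then $t_j\ge4t_0$ for large $j$, and $x_j\to0$ by Lemma \ref{l32}. By Lemma \ref{l62}, we may apply Lemma \ref{l51} with $\eps=o(1)$ on a cylinder of fixed size at $(x_j,t_j)$. In view of (\ref{mass}), this gives the contradiction $U_j\le C+o(1)U_j$.

If (\ref{D2}) holds, choose $(x_j,t_j)$ maximizing $\Psi(u)+v$ over $\bom\times[0,t_j]$ with $u(x_j,t_j)\to\infty$. Again $x_j\to0$, and for large $j$ we have $t_j\ge4t_0$ and $u\le U_j:=e^{2K}u(x_j,t_j)$ up to time $t_j$. At $(x_j,t_j)$ we have $\na\Psi(u)=-\na v$, so (\ref{51}) and Lemma \ref{l62} yield
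\[
 0\le2|\na v|^2-uv\le\big(o(1)-e^{-2K}\big)U_jv<0
\]
for large $j$. This is impossible.
\qed

\section{Proof of Theorem \ref{theo2}}\label{s7}

The barrier in (\ref{62}) measured volume with an exponential weight in the signal, which removed $v_t$ from the motion of the cells. The same device produces a moment which detects collapse at the boundary.

\medskip\noindent
{\sc Proof} of Theorem \ref{theo2}.\quad
Constants here depend only on $n,R,M,m$ and $P_\infty$. The function $\phi:=M-v$ satisfies $0\le\phi\le M$ and $\phi_t=\Del\phi+uv$, with zero initial and boundary data. With $d\mu:=r^{n-1}dr$ and $m_1:=\int_0^Ru\,d\mu=\frac m{n|B_1|}$, let
\[
 z(r,t):=\int_0^ru\,d\mu,\quad s(r,t):=\int_0^re^\phi d\mu,\quad Y(t):=\int_0^Rus\,d\mu,\quad I(t):=\frac1n\int_0^R(R^n-r^n)u\,d\mu.
\]
Then $I(t)$ is comparable to $\io(R-|x|)u$. Put $I_\star(t):=\max_{[0,t]}I$. Since $0\le s-\frac{r^n}n\le C\io\phi$,
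\begin{equation}\label{71}
 I(t)\le I(0)-\big(Y(t)-Y(0)\big)+C\io\phi(\cdot,t).
\end{equation}
From $(e^\phi)_t=\Del e^\phi+e^\phi(uv-\phi_r^2)$ we get $s_t+v_rs_r=\int_0^re^\phi(uv-\phi_r^2)d\mu$. With $P(\xi)=\int_0^\xi D$, integration by parts and Fubini's theorem thus give
\[
 Y'=\int_0^R(m_1-z)e^\phi(uv-\phi_r^2)d\mu-R^{2n-2}P(u(R,t))+\int_0^RP(u)\big(r^{2n-2}e^\phi\big)_rdr.
\]
Here $e^\phi v\ge M-\phi$, $\int_0^R(m_1-z)u\,d\mu=\frac12m_1^2$ and $0\le P\le P_\infty$. The assumption on $m$ says that $2c_1:=\frac12Mm_1^2-R^{2n-2}P_\infty$ is positive. By Young's inequality,
\begin{equation}\label{72}
 Y'\ge2c_1-C\io\big(u\phi+|\na\phi|^2+|\na\phi|\big)\ge c_1-C\io\big(u\phi+|\na\phi|^2\big).
\end{equation}

For $r\ge\frac R2$ we have $\phi\le C\sqrt{R-r}\,\|\na\phi\|_{L^2(\Om)}$, while $\int_{B_{R/2}}u\le CI$. Hence $\io u\phi\le CI+C\sqrt I\,\|\na\phi\|_{L^2(\Om)}$. Combined with $\frac12\frac d{dt}\io\phi^2+\io|\na\phi|^2\le M\io u\phi$, this yields
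\begin{equation}\label{73}
 \int_0^t\io\big(u\phi+|\na\phi|^2\big)\le CtI_\star(t).
\end{equation}
Comparison with a supporting half-space shows that the Dirichlet heat semigroup satisfies $e^{t\Del}1\le(R-|x|)/\sqrt{\pi t}$. By Duhamel's formula and self-adjointness, $\io\phi(\cdot,t)\le C\sqrt t\,I_\star(t)$. Together with (\ref{71})--(\ref{73}) this gives
\[
 0\le I(t)\le I(0)-c_1t+c_2(t+\sqrt t)I_\star(t)\qquad\mbox{for all }t\in(0,\tm).
\]
Fix $t_1>0$ with $c_2(t_1+\sqrt{t_1})\le\frac12$. For $t<\min\{t_1,\tm\}$ we first obtain $I_\star(t)\le2I(0)$, and then $c_1t\le2I(0)$. If $\delta$ is so small that $2I(0)<c_1t_1$, it follows that $\tm\le2I(0)/c_1$. The claim now results from (\ref{ext}).
\qed

\begin{thebibliography}{99}
\small
\bibitem{ahnwin} {\sc Ahn, J., Winkler, M.:} A critical exponent for blow-up in a two-dimensional chemotaxis-consumption system. Calc. Var. Partial Differential Equations {\bf 62}, 180 (2023)
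\bibitem{amann} {\sc Amann, H.:} Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems. In: Function Spaces, Differential Operators and Nonlinear Analysis, Teubner-Texte Math. {\bf 133}, 9--126 (1993)
\bibitem{DLM} {\sc Duan, R., Lorz, A., Markowich, P.:} Global solutions to the coupled chemotaxis-fluid equations. Comm. Partial Differential Equations {\bf 35}, 1635--1673 (2010)
\bibitem{IL} {\sc Ishii, H., Lions, P.-L.:} Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. J. Differential Equations {\bf 83}, 26--78 (1990)
\bibitem{LW} {\sc Lankeit, J., Winkler, M.:} Radial solutions to a chemotaxis-consumption model involving prescribed signal concentrations on the boundary. Nonlinearity {\bf 35}, 719--749 (2022)
\bibitem{LY} {\sc Li, P., Yau, S.-T.:} On the parabolic kernel of the Schr\"odinger operator. Acta Math. {\bf 156}, 153--201 (1986)
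\bibitem{lieb} {\sc Lieberman, G.M.:} H\"older continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions. Ann. Mat. Pura Appl. {\bf 148}, 77--99 (1987)
\bibitem{PQS} {\sc Pol\'a\v{c}ik, P., Quittner, P., Souplet, Ph.:} Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations. Indiana Univ. Math. J. {\bf 56}, 879--908 (2007)
\bibitem{PV} {\sc Porzio, M.M., Vespri, V.:} H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations. J. Differential Equations {\bf 103}, 146--178 (1993)
\bibitem{SWY0} {\sc Shi, F., Wang, W., Yang, G.:} Global regularity for the chemotaxis-Stokes system with signal consumption in $\R^3$. arXiv:2609.35204 (2026)
\bibitem{SWY} {\sc Shi, F., Wang, W., Yang, G.:} Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension. arXiv:2612.03707 (2026)
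\bibitem{SZ} {\sc Souplet, Ph., Zhang, Q.S.:} Sharp gradient estimate and Yau's Liouville theorem for the heat equation on noncompact manifolds. Bull. London Math. Soc. {\bf 38}, 1045--1053 (2006)
\bibitem{tao} {\sc Tao, Y.:} Boundedness in a chemotaxis model with oxygen consumption by bacteria. J. Math. Anal. Appl. {\bf 381}, 521--529 (2011)
\bibitem{taowin} {\sc Tao, Y., Winkler, M.:} Eventual smoothness and stabilization of large-data solutions in a three-dimensional chemotaxis system with consumption of chemoattractant. J. Differential Equations {\bf 252}, 2520--2543 (2012)
\bibitem{tuval} {\sc Tuval, I., Cisneros, L., Dombrowski, C., Wolgemuth, C.W., Kessler, J.O., Goldstein, R.E.:} Bacterial swimming and oxygen transport near contact lines. Proc. Natl. Acad. Sci. USA {\bf 102}, 2277--2282 (2005)
\bibitem{wangwin} {\sc Wang, Y., Winkler, M.:} Finite-time blow-up in a repulsive chemotaxis-consumption system. Proc. Roy. Soc. Edinburgh Sect. A {\bf 153}, 1150--1166 (2023)
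\bibitem{WWX} {\sc Wang, Y., Winkler, M., Xiang, Z.:} Local energy estimates and global solvability in a three-dimensional chemotaxis-fluid system with prescribed signal on the boundary. Comm. Partial Differential Equations {\bf 46}, 1058--1091 (2021)
\bibitem{win12} {\sc Winkler, M.:} Global large-data solutions in a chemotaxis-(Navier--)Stokes system modeling cellular swimming in fluid drops. Comm. Partial Differential Equations {\bf 37}, 319--351 (2012)
\bibitem{win_ANS} {\sc Winkler, M.:} Chemotaxis-Stokes interaction with very weak diffusion enhancement: Blow-up exclusion via detection of absorption-induced entropy structures involving multiplicative couplings. Adv. Nonlinear Stud. {\bf 22}, 88--117 (2022)
\bibitem{win26} {\sc Winkler, M.:} A dimension-independent critical exponent in a nutrient taxis system. arXiv:2601.05338 (2026)
\end{thebibliography}
\end{document}
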